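\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Uniform asymptotics for Szeg\H{o} and Toeplitz kernels under arbitrary Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A holomorphic Hamiltonian circle action on a polarized compact K\"ahler manifold splits the Hardy space of the associated circle bundle into isotypes. Paoletti determined the diagonal asymptotics of their Szeg\H{o} kernels by a recursion, for a real-analytic metric, a positive moment map, and points with trivial stabilizer. We drop all three hypotheses and replace the recursion by a closed formula. Our expansion is uniform on the whole locus where the moment map is positive, up to the zero level, which may be singular. Near that level the leading term is corrected by a Bessel polynomial. At every other point the kernel is zero, or infinite, or given exactly by its value at a point of the positive locus. The expansion also holds for products of Toeplitz operators.
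\end{abstract}

\section{Introduction}

This paper concerns the quantization scheme in which the Hardy space of a polarized K\"ahler manifold is graded by the weights $k$ of a Hamiltonian circle action. We determine the diagonal asymptotics of the resulting Szeg\H{o} and Toeplitz kernels as $k\to+\infty$, with no condition on the moment map $\Phi$.

When $\Phi>0$, Paoletti proved that the Szeg\H{o} kernels have an asymptotic expansion \cite{P1}. In \cite[Theorem 1.1]{P2}, for a real-analytic metric and on the locus where the lifted action is free, he computed the coefficients recursively, by means of Engli\v{s}' operators on a K\"ahler quotient.

More is known when $\Phi>0$, since the problem is then one about Bergman kernels on a compact orbifold, to which the work of Dai, Liu and Ma \cite{DLM} applies. Herrmann, Hsiao and Li \cite{HHL} treat transversal circle actions on compact strongly pseudoconvex CR manifolds. They obtain an expansion, with derivatives, up to a Gaussian error near the singular strata, and compute three coefficients. Palmieri and Shen \cite{PS} identify all the coefficients of a smoothed kernel on a Sasakian manifold with the universal Bergman polynomials of the transverse metric. None of these works needs analyticity. All need transversality, which in our setting means that $\Phi$ never vanishes.

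If $\Phi$ vanishes somewhere, the isotypes may be infinite-dimensional and their kernels singular. For a \emph{fixed} weight, and when $0$ is a regular value, the singularity is described by Hsiao and Huang \cite{HH} and by Huang and Shao \cite{HS}. For scaling limits in the tensor power near a singular point of the moment map, see Galasso \cite{Ga}. Here the weight tends to infinity, and the point may at the same time approach the zero level, its singularities, and the orbifold strata, at any rate.

Let us fix the setting, which is that of \cite{P2}. Let $(M,J)$ be a connected projective manifold of dimension $d\ge1$, and let $A$ be a holomorphic line bundle with a $\mathcal C^\infty$ Hermitian metric of curvature $-2i\omega$, where $\omega$ is K\"ahler. Let $\pi:X\to M$ be the unit circle bundle of $A^\vee$, with connection form $\alpha$, $d\alpha=2\pi^*\omega$, and volume form $(2\pi\,d!)^{-1}\alpha\wedge\pi^*\omega^d$. We use the Riemannian metrics $g=\omega(\cdot,J\cdot)$ on $M$ and $\pi^*g+\alpha^2$ on $X$. Let $\Pi$ be the orthogonal projector onto the Hardy space $H(X)=\bigoplus_{\ell\ge0}H_\ell$, where $H_\ell\cong H^0(M,A^{\otimes\ell})$.

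Let $\mathbf T^1$ act holomorphically on $M$, with a holomorphic and metric preserving linearization on $A$. The induced action $\mu^X$ on $X$ has generator
\[
\xi_X=\xi_M^\sharp-\Phi\,\partial/\partial\theta,\qquad \grad\Phi=2J\xi_M,
\]
where $\xi_M^\sharp$ is the horizontal lift of the generator on $M$. Write $t\bullet x:=\mu^X_{t^{-1}}(x)$. Throughout, $x$ is any point of $X$ over $m\in M$, and $T_m$ is the stabilizer of $x$. The $k$-th isotype is
\[
H^\mu_k(X):=\{s\in H(X):s(t\bullet x)=t^ks(x)\}=\bigoplus_{\ell\ge0}H_{\ell,k},
\qquad H_{\ell,k}:=H_\ell\cap H_k^\mu(X).
\]

We treat Szeg\H{o} and Toeplitz kernels together. Let $Q$ be either $\Pi$ or a finite product of operators $\Pi M_f\Pi$, where $M_f$ is multiplication by an invariant $f\in\mathcal C^\infty(M)$. Invariance is no restriction, because the compression of $M_f$ to $H^\mu_k(X)$ depends only on the $\mathbf T^1$-average of $f$. Let $Q_\ell(x,x')$ and $Q_{\ell,k}(x,x')$ be the kernels of the restrictions of $Q$ to $H_\ell$ and $H_{\ell,k}$, with diagonal values $Q_\ell(m)$ and $Q_{\ell,k}(m)$. The diagonal of the kernel of $Q$ on $H^\mu_k(X)$ is
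\begin{equation}\label{eq:def}
Q^\mu_k(m):=\sum_{\ell\ge0}Q_{\ell,k}(m).
\end{equation}
Thus $\Pi^\mu_k(m)\in[0,+\infty]$. Since $|Q_{\ell,k}(m)|\le\|Q\|\,\Pi_{\ell,k}(m)$, the series converges absolutely wherever $\Pi^\mu_k(m)$ is finite.

Our formula is in terms of the coefficients $a_n=a_n[Q]$ of the standard expansion
\[
Q_\ell(m)\sim(\ell/\pi)^d\sum_{n\ge0}\ell^{-n}a_n(m).
\]
For $Q=\Pi$ these are the Tian--Yau--Zelditch coefficients \cite{Ca,Ze}. They do not depend on the action, they begin with $a_0=1$ and $a_1=\mathrm{scal}_g/8$ \cite{Lu}, and all of them are given by Xu's graph formula \cite{Xu}. Let $m_\tau$ be the flow line through $m$ of the vector field $D:=-\frac14\grad\Phi$, and set
\[
\rho_m(\tau):=\int_0^\tau\Phi(m_s)\,ds,\qquad M_+:=\{\Phi>0\}.
\]
For $m\in M_+$ define
\begin{equation}\label{eq:closed}
S^\mu_j[Q](m):=\sum_{n+r=j}\binom{d-n}{r}\,\frac{d^r}{d\tau^r}\bigg|_{\tau=0}
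\left[a_n(m_\tau)\left(\frac{\rho_m(\tau)}{\tau}\right)^{n-d-1}\right],
\end{equation}
where $\binom pr=p(p-1)\cdots(p-r+1)/r!$ for all $p\in\mathbb Z$. This is explicit: the Taylor series of $a_n(m_\tau)$ and $\rho_m(\tau)/\tau$ are $\sum_r\tau^rD^ra_n/r!$ and $\sum_r\tau^rD^r\Phi/(r+1)!$.

Since $X$ is compact, it has finitely many orbit types, so the finite stabilizers generate a finite subgroup $\Gamma\subset\mathbf T^1$. For $\gamma\in\Gamma$, define on $M_+$
\begin{gather*}
v:=\|\xi_M\|^2=-D\Phi,\qquad \sigma:=\|\xi_X\|^2=\Phi^2+v,\\
\varphi:=\frac\Phi\sigma,\qquad
\delta_\gamma:=\frac{\dist_X(\gamma\bullet x,x)}{\sqrt\sigma},\qquad
\Lambda_\gamma:=\varphi+\delta_\gamma .
\end{gather*}
If $0$ is not a critical value of $\Phi$, then $\sigma$ is bounded away from $0$ and may be ignored in the estimates below. Constants $c,C>0$, and those implicit in $O(\cdot)$ and in the two-sided bounds $\asymp$, never depend on $m$ or $k$.

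\begin{thm}\label{thm:main}
Fix an integer $N>d$ and a sufficiently small $\delta_0>0$. For all $m\in M_+$ and all $k\ge1$, the series \eqref{eq:def} converges absolutely and
\begin{equation}\label{eq:main}
Q^\mu_k(m)=\left(\frac k\pi\right)^d
\sum_{\substack{\gamma\in\Gamma\\ \delta_\gamma(m)\le\delta_0}}
\gamma^{-k}e^{kz_\gamma(m)}\sum_{j<N}\frac{S_{\gamma,j}(m)}{k^j}
+O\left(\frac{k^{d-N}}{\sigma(m)^{d+1}}\right),
\end{equation}
where $z_\gamma$ and $S_{\gamma,j}$ are independent of $k$ and have the following properties.
\begin{enumerate}
\item If $\gamma\in T_m$, in particular if $\gamma=1$, then $z_\gamma(m)=0$ and $S_{\gamma,j}(m)=S^\mu_j[Q](m)$.
\item In all cases, $-\re z_\gamma\asymp|z_\gamma|\asymp\delta_\gamma^2/\Lambda_\gamma$.
\item $|S_{\gamma,j}|\le C\sigma^{-(d+1)}\Lambda_\gamma^{-(d+1+j)}$ for $j\le d$, and $|S_{\gamma,j}|\le C$ for $j>d$. If $Q=\Pi$, then $|S_{\gamma,0}|\asymp(\sigma\Lambda_\gamma)^{-(d+1)}$.
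\end{enumerate}
\end{thm}

The terms with $\gamma\notin T_m$ are explicit as well. There $z_\gamma$ is a zero of a Taylor polynomial of the phase, whose degree depends on $N$, and $S_{\gamma,j}$ is given by the analogue \eqref{eq:Sgamma} of \eqref{eq:closed}. By statement 2, these terms decay like a Gaussian in $\delta_\gamma$ when $\varphi\asymp1$, but exponentially in $k\delta_\gamma$ when $\varphi\le\delta_\gamma$. The power of $\sigma$ in the remainder cannot be lowered in general (Remark \ref{rem:sharp}). Our estimates concern the values of the kernels on the diagonal; we do not estimate derivatives in $m$.

\begin{cor}\label{cor:coeff}
Let $m\in M_+$. Then $Q^\mu_k(m)=0$ unless $|T_m|$ divides $k$, and along the multiples of $|T_m|$
\[
Q^\mu_k(m)\sim|T_m|\left(\frac k\pi\right)^d\sum_{j\ge0}k^{-j}S^\mu_j[Q](m).
\]
The first coefficients are $S^\mu_0[Q]=a_0\,\Phi^{-(d+1)}$ and
\[
S^\mu_1[Q]=\frac{a_1}{\Phi^d}+d\,\frac{Da_0}{\Phi^{d+1}}+\frac{d(d+1)}2\,\frac{a_0\,v}{\Phi^{d+2}}.
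\]
For $j>d$, $S^\mu_j[Q]$ is a polynomial in the functions $D^r\Phi$ and $D^ra_n$ with $d<n\le j$, and so extends smoothly to $M$. In particular,
\[
S^\mu_{d+1}[Q]=a_{d+1},\qquad S^\mu_{d+2}[Q]=\Phi\,a_{d+2}-Da_{d+1}.
\]
\end{cor}

By uniqueness of asymptotic expansions, \eqref{eq:closed} with $Q=\Pi$ solves the recursion of \cite[Theorem 1.1]{P2}. The separation between $j\le d$ and $j>d$ reflects the known link between the $a_n$ with $n>d$ and the logarithmic term of the Szeg\H{o} kernel \cite{LT,PS}.

\begin{rem}
For $Q=\Pi M_f\Pi$ one has $a_0=f$ and $a_1=\frac18\mathrm{scal}_gf+\frac14\operatorname{div}\grad f$ \cite{MM}. Hence
\[
S_1^\mu[Q]=f\,S^\mu_1[\Pi]+\tfrac14\operatorname{div}\big(\Phi^{-d}\grad f\big).
\]
In \cite{P2} the last term is written $\Phi^{-(d+1)}\Delta_Nf$, with $\Delta_N$ the Laplacian of the quotient. The two expressions agree, because passing to the quotient multiplies the volume form by $\Phi^{-(d+1)}$ and $\|\grad f\|^2$ by $\Phi$. This also shows that a first order term must be added to the identity $\Delta_N=\Phi\,\Delta_M$ in \S2.8 of the arXiv version of \cite{P2}.
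\end{rem}

Near the zero level, the first $d+1$ terms of the expansion can all have the same size. They combine into the Bessel polynomial
\[
\mathcal Y_d(u):=\sum_{j=0}^d\frac{(d+j)!}{(d-j)!\,j!}\left(\frac u2\right)^j .
\]

\begin{cor}\label{cor:bessel}
Uniformly for $m\in M_+$ and $k\ge1$,
\[
\Pi^\mu_k(m)=\frac{k^d}{\pi^d\,\Phi^{d+1}}\;\mathcal Y_d\!\left(\frac{v}{k\Phi}\right)
\bigg[1+O\bigg(\frac1k+\sum_{\gamma\in\Gamma\setminus\{1\}}e^{-ck\delta_\gamma^2/\Lambda_\gamma}\bigg)\bigg].
\]
\end{cor}

Thus, if $k\to+\infty$ and $m$ varies so that the sum over $\gamma$ tends to $0$, the leading term $(k/\pi)^d\Phi^{-(d+1)}$ of \cite{P1} is asymptotically correct if and only if $v/(k\Phi)\to0$.

The next statement covers the remaining points of $M$. Negative weights are handled by reversing the action.

\begin{thm}\label{thm:rest}
Suppose $\Phi(m)\le0$ and $k\ge1$.
\begin{enumerate}
\item If the flow line $\tau\mapsto m_\tau$ does not meet $M_+$, then $Q^\mu_k(m)=0$.
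\item If it meets $M_+$ and $\Phi(m)<0$, there is a unique $\tau_*<0$ with $\rho_m(\tau_*)=0$. Then $m_{\tau_*}\in M_+$ and $Q^\mu_k(m)=e^{k\tau_*}Q^\mu_k(m_{\tau_*})$.
\item If it meets $M_+$ and $\Phi(m)=0$, then $\Pi^\mu_k(m)=+\infty$ when $|T_m|$ divides $k$, and $\Pi^\mu_k(m)=0$ otherwise.
\end{enumerate}
\end{thm}

As in \cite{P1}, we view $Q_k^\mu(m)$ as a Fourier coefficient of the full kernel along an orbit. Stationary phase degenerates as $\Phi\to0$, since two complex zeros of the phase collide. We use instead residues and Hankel contours, as in the singularity analysis of generating functions \cite{FS}. The main point is that only one of the two zeros lies on the side towards which the contour is moved (Lemma \ref{lem:zero}). The problem resembles renewal theory for a random walk with small drift \cite{BG}, with $\Phi$ as the drift and $v$ as the variance. The use of the complexified action to transport the kernels $\Pi_{\ell,k}$ along gradient lines appears in the work of Zelditch and Zhou \cite{ZZ}.

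\section{Preliminaries}

\subsection{The standard Toeplitz kernels}

We use the following description of Toeplitz kernels, due to Charles \cite{Ch} and based on \cite{BS}. There is a function $\lambda\in\mathcal C^\infty(X\times X)$, independent of $Q$, with
\begin{equation}\label{eq:lambda}
\begin{gathered}
\lambda(e^{i\theta}x,e^{i\theta'}x')=e^{i(\theta-\theta')}\lambda(x,x'),\qquad
\lambda(x,x)=1,\\
d_{(x,x)}\lambda=(i\alpha_x,-i\alpha_x),\qquad
|\lambda(x,x')|\le1-c\,\dist_M(\pi x,\pi x')^2 .
\end{gathered}
\end{equation}
There are also functions $\widetilde a_n\in\mathcal C^\infty(M\times M)$, with $\widetilde a_n(m,m)=a_n(m)$, such that for all $I,r\ge0$
\begin{equation}\label{eq:charles}
\Big\|Q_\ell-(\ell/\pi)^d\,\lambda^\ell\sum_{n<I}\ell^{-n}\,\widetilde a_n\Big\|_{\mathcal C^r(X\times X)}
=O\big(\ell^{d-I+r}\big).
\end{equation}
Here and below, functions on $M\times M$ are pulled back to $X\times X$.

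We shall need the bound
\begin{equation}\label{eq:re}
\re\big(1-\lambda(x,x')\big)\ge c\,\dist_X(x,x')^2 .
\end{equation}
To see it, put $s=\dist_M(\pi x,\pi x')$ and write $x=e^{i\theta}x''$, with $|\theta|\le\pi$ and $\dist_X(x'',x')=s$. Then $\lambda(x,x')=e^{i\theta}(1+O(s))$, so
$\dist_X(x,x')\le|\theta|+s\le C(|1-\lambda|+s)$.
On the other hand, $2\re(1-\lambda)=|1-\lambda|^2+1-|\lambda|^2\ge|1-\lambda|^2+cs^2$.

Summing \eqref{eq:charles} over $\ell$ produces the polylogarithms $\Li_p(w)=\sum_{\ell\ge1}\ell^{-p}w^\ell$, $p\in\mathbb Z$, which extend holomorphically to $\mathbb C\setminus[1,\infty)$. We have $\Li_0(e^{-u})=(e^u-1)^{-1}$ and $\partial_u\Li_p(e^{-u})=-\Li_{p-1}(e^{-u})$. It follows that
\begin{equation}\label{eq:polylog}
\Li_{n-d}(e^{-u})-E_n(u)\quad\text{extends holomorphically to }|u|<2\pi,
\end{equation}
where, with the principal logarithm,
\[
E_n(u):=\begin{cases}(d-n)!\;u^{n-d-1}&(0\le n\le d),\\[2pt]
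-\dfrac{(-u)^{n-d-1}}{(n-d-1)!}\,\log u&(n>d).\end{cases}
\]
In particular, for $n,p\ge0$,
\begin{equation}\label{eq:polylog-bound}
\big|\Li_{n-d}^{(p)}(w)\big|\le C_{n,p}\,|1-w|^{-(d+1+p)}\qquad(\re w<1,\ |w|\le2).
\end{equation}

\subsection{The complexified action}

The action $\bullet$ extends to a holomorphic action of $\mathbb C^*$ on $A^\vee$, linear on the fibers. If $\mathrm r$ is the fiber norm, the generator of $\tau\mapsto e^{-\tau/2}\bullet x$ is $D^\sharp-\frac12\Phi\,\mathrm r\,\partial/\partial\mathrm r$ \cite[\S2.4]{P2}. Hence
\[
e^{-\tau/2}\bullet x=e^{-\rho_m(\tau)/2}\,x_\tau,\qquad x_\tau\in X,\quad\pi(x_\tau)=m_\tau .
\]
Every $s\in H_{\ell,k}$ extends holomorphically to $A^\vee$, with $s(w\bullet x)=w^ks(x)$ and $s(wx)=w^\ell s(x)$ for $w\in\mathbb C^*$. Apply this to $Q_{\ell,k}(m)=\sum_j(Qs_j)(x)\overline{s_j(x)}$, where $(s_j)$ is an orthonormal basis of $H_{\ell,k}$. We obtain
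\begin{equation}\label{eq:transport}
e^{-k\tau}\,Q_{\ell,k}(m)=e^{-\ell\rho_m(\tau)}\,Q_{\ell,k}(m_\tau)\qquad(m\in M,\ \tau\in\mathbb R).
\end{equation}
This identity takes the place of analyticity of the metric.

\begin{lem}\label{lem:taylor}
For every $m\in M$, the Taylor series at $y=0$ of $\lambda(e^{-iy}\bullet x,x)$ and $\widetilde a_n(e^{-iy}\bullet x,x)$ are obtained from those of $e^{-\rho_m(\tau)}$ and $a_n(m_\tau)$ by the substitution $\tau=iy$.
\end{lem}

\begin{proof}
The finite sum $G_\ell(z)=\sum_kQ_{\ell,k}(m)e^{-kz}$ is entire. We have $G_\ell(iy)=Q_\ell(e^{-iy}\bullet x,x)$ and, by \eqref{eq:transport}, $G_\ell(\tau)=e^{-\ell\rho_m(\tau)}Q_\ell(m_\tau)$. Each derivative $G_\ell^{(r)}(0)$ can be computed along either axis and expanded in $\ell$ by \eqref{eq:charles}. Write the first two Taylor series in the statement as $e^{-\psi(z)}$ and $\beta_n(z)$, with $z=iy$ and $\psi(0)=0$. Uniqueness of asymptotic expansions gives
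\[
e^{-\ell\psi(z)}\sum_n\ell^{-n}\beta_n(z)=e^{-\ell\rho_m(z)}\sum_n\ell^{-n}a_n(m_z)
\qquad\text{in }\mathbb C((\ell^{-1}))[[z]],
\]
where the functions on the right stand for their Taylor series.

For $Q=\Pi$, both sums are units of $\mathbb C[[\ell^{-1},z]]$. Therefore $e^{\ell(\psi-\rho_m)}$ contains no positive power of $\ell$, which forces $\psi=\rho_m$. Since $\psi$ does not depend on $Q$, it follows that $\beta_n(z)=a_n(m_z)$ for every $Q$.
\end{proof}

\subsection{The phase along an orbit}

Let $F\subseteq X$ be the zero set of $\xi_X$, and let $X^\gamma$ be the fixed locus of $\gamma\in\Gamma$.

\begin{lem}\label{lem:orbit}
There is $y_0>0$ such that the following hold uniformly on $X$.
\begin{enumerate}
\item $\dist_X(\gamma e^{-iy}\bullet x,x)^2\asymp\|\xi_X\|^2y^2+\dist_X(\gamma\bullet x,x)^2$ for $\gamma\in\Gamma$ and $|y|\le y_0$.
\item $\dist_X(t\bullet x,x)\ge c\,\|\xi_X\|$ for $t$ in a given compact subset of $\mathbf T^1\setminus\Gamma$.
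\item If $f$ and $df$ vanish at the points of $F$, then $|f|\le C\|f\|_{\mathcal C^2}\|\xi_X\|^2$. If they vanish at the points of $X^\gamma$, then $|f(x)|\le C\|f\|_{\mathcal C^2}\dist_X(\gamma\bullet x,x)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Mostow--Palais theorem \cite[Ch.~VI]{Br}, $X$ embeds smoothly and equivariantly in a finite-dimensional unitary representation, with weights $w_j$ and coordinates $x_j$. By compactness the embedding is bi-Lipschitz, so
\[
\dist_X(t\bullet x,x)^2\asymp\sum_j|t^{w_j}-1|^2|x_j|^2,\qquad\|\xi_X\|^2\asymp\sum_jw_j^2|x_j|^2 .
\]
For small $y$ we have $|\gamma^{w}e^{-iwy}-1|^2\asymp w^2y^2+|\gamma^w-1|^2$, whether or not $\gamma^w=1$. This proves 1.

The exponential map identifies a neighborhood of $F$ equivariantly with a neighborhood of the zero section in its normal bundle. The fibers are sums of planes, rotated with nonzero weights $w$. For each such $w$, the $|w|$-th roots of unity form the stabilizer of some point, and hence lie in $\Gamma$. So near $F$ we have $\|\xi_X\|\asymp\dist_X(x,F)$, and 2 holds there. Away from $F$, 2 follows by compactness.

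Similarly, $\gamma$ acts on the normal bundle of $X^\gamma$ without the eigenvalue $1$, so $\dist_X(\gamma\bullet x,x)\asymp\dist_X(x,X^\gamma)$ near $X^\gamma$. Taylor's formula and compactness now give 3.
\end{proof}

For $m\in M_+$ and $\gamma\in\Gamma$, set
\[
q(y):=1-\lambda(\gamma e^{-iy}\bullet x,x),\qquad b_n(y):=\widetilde a_n(\gamma e^{-iy}\bullet x,x)\qquad(y\in\mathbb R).
\]
These functions depend on $m$ and $\gamma$, but not on the choice of $x$ over $m$.

\begin{lem}\label{lem:phase}
We have $\varphi\le C$ on $M_+$, and $|q^{(r)}(y)|\le C_r\,\sigma$ for all $y$ and all $r\ge0$. Moreover,
\begin{gather*}
\re q(y)\ge c\,\sigma\,(y^2+\delta_\gamma^2)\qquad(|y|\le y_0),\\
|q(0)|\le C\sigma\delta_\gamma^2,\qquad|q'(0)-i\Phi|\le C\sigma\delta_\gamma .
\end{gather*}
\end{lem}

\begin{proof}
The lower bound follows from \eqref{eq:re} and statement 1 of Lemma \ref{lem:orbit}.

At a point fixed by $t\in\mathbf T^1$, the function $x\mapsto1-\lambda(t\bullet x,x)$ vanishes. So does its differential, by \eqref{eq:lambda} and the invariance of $\alpha$. Therefore every $q^{(r)}(y)$, as a function of $x$, vanishes to second order on $F$, and $q(0)$ vanishes to second order on $X^\gamma$. Statement 3 of Lemma \ref{lem:orbit} gives the bounds on $q^{(r)}(y)$ and $q(0)$.

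Next, $-q'(0)$ is the differential of $\lambda$ in the first variable at $(\gamma\bullet x,x)$, applied to $\xi_X(\gamma\bullet x)$. This differential is $i\alpha+O(\sqrt\sigma\,\delta_\gamma)$, while $\alpha(\xi_X)=-\Phi$ and $\|\xi_X\|=\sqrt\sigma$. The last estimate follows. For $\gamma=1$ it gives $\Phi=|q'(0)|\le C\sigma$, that is, $\varphi\le C$.
\end{proof}

\subsection{The zeros of the phase}

The following lemma shows that $q/\sigma$ behaves like $\delta_\gamma^2+\varphi z-z^2$, where $z=iy$. Set
\[
\Omega_R:=\{z\in\mathbb C:|z|\le R,\ \re z\le0\}.
\]

\begin{lem}\label{lem:zero}
Given $C_0\ge3$, for every sufficiently small $R>0$ there is $\delta_0>0$ with the following property. Let $0<\varphi\le C_0-2$ and $0\le\delta\le\delta_0$. Let $P$ be holomorphic on the unit disc, with $|P|\le C_0$ and
\begin{gather*}
\re P(iy)\ge(y^2+\delta^2)/C_0\qquad(|y|\le1/C_0),\\
|P(0)|\le C_0\delta^2,\qquad|P'(0)-\varphi|\le C_0\delta .
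\end{gather*}
Then $P$ has exactly one zero $z_*$ in $\Omega_R$. It is simple, $|z_*|\le R/8$, and
\[
-\re z_*\asymp|z_*|\asymp\frac{\delta^2}{\varphi+\delta},\qquad|P'(z_*)|\asymp\varphi+\delta .
\]
Moreover, $|P|\ge c$ on $\Omega_R\cap\{|z|\ge R/8\}$. All constants depend only on $C_0$ and $R$.
\end{lem}

\begin{proof}
Write $P(z)=p_0+p_1z+p_2z^2+O(|z|^3)$ and $\Lambda=\varphi+\delta$. Adding the lower bounds at $y$ and $-y$ gives
\[
-\re p_2\ge1/C_0-C|y|-C_0\delta^2/y^2 .
\]
Choosing first $y$ and then $\delta_0$ small, we get $-\re p_2\ge1/(2C_0)$. Since $|p_2|\le C_0$, this implies $|\arg(-p_2)|\le\pi/2-c$. So for $\re z\le0$ the number $p_2z=(-p_2)(-z)$ lies in the sector $|\arg|\le\pi-c$, and $|\varphi+p_2z|\ge c(\varphi+|z|)$. For small $R\le1/C_0$ the cubic term can be absorbed, and
\begin{equation}\label{eq:lower}
|P(z)|\ge c\,|z|\,(\varphi+|z|)-C_0\,\delta\,(\delta+|z|)\qquad(z\in\Omega_R).
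\end{equation}
After decreasing $\delta_0$, we have $\delta_0<R$ and $|P|\ge c$ on $\Omega_R\cap\{|z|\ge R/8\}$.

If $\delta=0$, then \eqref{eq:lower} shows that $z_*=0$ is the only zero, and $P'(0)=\varphi$. Assume from now on that $\delta>0$. Then $P$ has no zero on $\partial\Omega_R$. The hypotheses are convex in $P$, and they hold for $\delta^2+\varphi z-z^2$. That polynomial has one zero in $[-\delta,0)$ and one positive zero. By the argument principle along the linear homotopy, $P$ has exactly one zero $z_*$ in $\Omega_R$, counted with multiplicity.

From \eqref{eq:lower} we get first $|z_*|\le C\delta$ and then $\varphi|z_*|\le C\delta^2$. Thus $|z_*|\le C\delta^2/\Lambda$, and $|P'(z)|\le C\Lambda$ for $|z|\le|z_*|$. Consequently
\[
\delta^2/C_0\le|P(i\im z_*)-P(z_*)|\le C\Lambda\,|\re z_*| ,
\]
which completes the estimates on $z_*$.

It remains to bound $|P'(z_*)|$ from below. The function $u(z)=P(z)/(z-z_*)$ has no zero in $\Omega_R$. Since $\im P(iy)=\varphi y+O(y^2+\delta^2)$, for $|y|\le R$ we have
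\[
|P(iy)|\ge c\,(y^2+\delta^2+\varphi|y|)\ge c'\Lambda\,(|y|+\delta^2/\Lambda)\ge c''\Lambda\,|iy-z_*| .
\]
On the circular part of $\partial\Omega_R$ we have $|u|\ge c\ge c'\Lambda$. By the minimum modulus principle, $|P'(z_*)|=|u(z_*)|\ge c\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Put $I=N+d+2$ and $L=3N+2d+3$. We call a quantity \emph{negligible} if it is $O(\sigma^{-(d+1)}k^{d-N})$, uniformly in $m\in M_+$, in $k\ge1$, and in the parameter $\epsilon\in(0,1]$ introduced below. Since $\sigma$ is bounded, every $O(k^{d-N})$ is negligible. By integration by parts, so is the $k$-th Fourier coefficient of a function whose $\mathcal C^N$ norm is $O(\sigma^{-(d+1)})$.

\medskip\noindent\emph{Step 1: the terms of the expansion.}
Given $m$ and $\gamma$, define polynomials $\widehat q(z)$ and $\widehat b_n(z)$ by requiring $\widehat q(iy)$ and $\widehat b_n(iy)$ to be the Taylor polynomials of degree $L$ of $q(y)$ and $b_n(y)$ at $0$. By Lemma \ref{lem:phase}, the coefficients of $\widehat q$ are $O(\sigma)$ and $q(y)-\widehat q(iy)=O(\sigma|y|^{L+1})$. The same lemma then shows that $P=\widehat q/\sigma$ satisfies the hypotheses of Lemma \ref{lem:zero}, with $\delta=\delta_\gamma$ and with $C_0$ independent of $m$.

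Choose $R\le y_0$ and $\delta_0$ as in Lemma \ref{lem:zero}. Take them so small that the arcs $\{\gamma e^{-iy}:|y|\le R\}$, $\gamma\in\Gamma$, are disjoint, and that $|\widehat q|\le1/4$ on $|z|\le2R$ whenever $\delta_\gamma\le\delta_0$. For $\delta_\gamma\le\delta_0$, let $z_\gamma$ be the zero of $\widehat q$ in $\Omega_R$, and set
\[
\widehat\rho:=-\log(1-\widehat q),\qquad U(z):=\frac{\widehat\rho(z)}{z-z_\gamma},\qquad h_n:=\widehat b_n\,U^{n-d-1},
\]
\begin{equation}\label{eq:Sgamma}
S_{\gamma,j}:=\sum_{n+r=j}\binom{d-n}r\,h_n^{(r)}(z_\gamma).
\end{equation}
On $|z|\le2R$ the function $U$ is holomorphic and $|\widehat\rho|\asymp|\widehat q|$. In particular $U$ has no zero in $\Omega_R$. Lemma \ref{lem:zero} and the Cauchy estimates give
\begin{equation}\label{eq:U}
\begin{gathered}
|U^{(r)}|\le C_r\sigma\ \text{ on }|z|\le R,\qquad|U(z_\gamma)|\asymp\sigma\Lambda_\gamma,\\
|U|\asymp\sigma\ \text{ on }\Omega':=\Omega_R\cap\{|z|\ge R/4\}.
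\end{gathered}
\end{equation}

Statement 2 of the theorem is contained in Lemma \ref{lem:zero}. If $\gamma\in T_m$, then $z_\gamma=0$, and $q$ and $b_n$ are the same as for $\gamma=1$. By Lemma \ref{lem:taylor}, $\widehat\rho(\tau)$ and $\widehat b_n(\tau)$ then agree with $\rho_m(\tau)$ and $a_n(m_\tau)$ up to order $L$. So \eqref{eq:Sgamma} reduces to \eqref{eq:closed}, which is statement 1.

For $n\le d$, \eqref{eq:U} and $\Lambda_\gamma\le C$ give
$h_n^{(r)}(z_\gamma)=O\big(\sigma^{n-d-1}\Lambda_\gamma^{n-d-1-r}\big)$.
This proves statement 3 for $j\le d$. For $j>d$, the binomial coefficients in \eqref{eq:Sgamma} vanish when $n\le d$, and $h_n$ has bounded derivatives when $n>d$. Finally, for $Q=\Pi$ we have $\widehat b_0(z_\gamma)=1+O(\delta_\gamma)$, which gives the two-sided bound on $S_{\gamma,0}$ for small $\delta_0$. It remains to prove convergence and \eqref{eq:main}.

\medskip\noindent\emph{Step 2: Abel summation and localization.}
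For $0<\epsilon\le1$, let
\[
K_\epsilon:=\sum_{\ell\ge1}e^{-\epsilon\ell}Q_{\ell,k}(m).
\]
The term $\ell=0$ is absent because $H_{0,k}=0$ for $k\ge1$. The number $K_\epsilon$ is the $k$-th Fourier coefficient of $t\mapsto\sum_{\ell\ge1}e^{-\epsilon\ell}Q_\ell(t\bullet x,x)$. By \eqref{eq:charles} and the choice of $I$, this function equals
\begin{equation}\label{eq:sum}
\pi^{-d}\sum_{n<I}\widetilde a_n(t\bullet x,x)\,\Li_{n-d}\big(e^{-\epsilon}\lambda(t\bullet x,x)\big)
\end{equation}
up to a term that is uniformly bounded in $\mathcal C^N(\mathbf T^1)$.

Choose $\chi_0\in\mathcal C_0^\infty(-R/2,R/2)$ equal to $1$ on $[-R/3,R/3]$, and put
\[
\chi(s+iy):=\chi_0(s)\sum_{r\le N}\chi_0^{(r)}(y)\,\frac{(-is)^r}{r!}.
\]
Then $\chi$ is supported in $|z|<R$, equals $1$ near $|z|\le R/4$, and satisfies $|\overline\partial\chi|\le C|\re z|^N$.

We have $\re(1-e^{-\epsilon}\lambda)\ge e^{-1}\re(1-\lambda)$, and all derivatives of $\lambda$ along the orbit are $O(\sigma)$. By \eqref{eq:polylog-bound}, the derivatives of \eqref{eq:sum} of order at most $N$ are therefore $O(\sigma^{-(d+1)})$ wherever $\re(1-\lambda)\ge c\sigma$. This is the case away from $\Gamma$, by \eqref{eq:re} and statement 2 of Lemma \ref{lem:orbit}. It is also the case on the arc around any $\gamma$ with $\delta_\gamma>\delta_0$, by Lemma \ref{lem:phase}. Hence, up to a negligible term, $K_\epsilon$ equals
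\begin{equation}\label{eq:local}
\pi^{-d}\sum_{\delta_\gamma\le\delta_0}\gamma^{-k}\sum_{n<I}\frac1{2\pi}\int
\chi(iy)\,e^{iky}\,b_n(y)\,\Li_{n-d}\big(e^{-\epsilon}(1-q(y))\big)\,dy .
\end{equation}

\medskip\noindent\emph{Step 3: passage to Taylor polynomials.}
Fix $\gamma$ and $n$ in \eqref{eq:local}. For $0\le s\le1$ and $|y|\le R$, put $q_s(y)=s\,q(y)+(1-s)\,\widehat q(iy)$, define $b_{n,s}$ in the same way, and let
\[
f_s(y):=b_{n,s}(y)\,\Li_{n-d}\big(e^{-\epsilon}(1-q_s(y))\big).
\]
We have $\re q_s\ge c\sigma y^2$, and $f_s$ is smooth because $\epsilon>0$.

For $r\le N$, the derivative $\partial_y^r\partial_sf_s$ is a sum of products. Each product consists of a derivative of $b_{n,s}$, a factor $\Li_{n-d}^{(p)}$ with $p\le N+1$, and $p$ derivatives of $e^{-\epsilon}q_s$, each of which is $O(\sigma)$. One of the factors carries $\partial_s$, and by Taylor's formula its bound improves by $|y|^{L+1-N}$. Since $L+1-N\ge2(d+1+p)$, \eqref{eq:polylog-bound} bounds each product by
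\[
C\,(\sigma y^2)^{-(d+1+p)}\,\sigma^p\,|y|^{L+1-N}\le C\sigma^{-(d+1)} .
\]
So replacing $f_1$ by $f_0$ in \eqref{eq:local} causes a negligible error.

Now $e^{-\epsilon}(1-\widehat q)=e^{-(\widehat\rho+\epsilon)}$ and $|\widehat\rho+\epsilon|\le2$. On $[-iR,iR]$ we have $\re\widehat q\ge0$, and hence $\widehat\rho+\epsilon\notin(-\infty,0]$. The holomorphic part in \eqref{eq:polylog} contributes a negligible term. Thus the integral in \eqref{eq:local}, with its factor $1/2\pi$, may be replaced by
\[
J_n(\epsilon):=\frac1{2\pi i}\int_{-iR}^{iR}\chi(z)\,e^{kz}\,\widehat b_n(z)\,E_n\big(\widehat\rho(z)+\epsilon\big)\,dz .
\]

\medskip\noindent\emph{Step 4: the limit $\epsilon\to0$.}
Keep $m$ and $k$ fixed. If $\delta_\gamma>0$, let $\mathcal L=[-iR,iR]$. There $\re\widehat q>0$, so $\widehat\rho$ avoids $(-\infty,0]$.

If $\delta_\gamma=0$, then $\widehat\rho(z)=\Phi z+O(z^2)$ with $\Phi>0$. Choose $\eta\in(0,R/4)$, depending on $m$, such that $U\ne0$ on $|z|\le\eta$ and $\widehat\rho\notin(-\infty,0)$ on $\{|z|\le\eta,\ \re z\ge0\}$. Let $\mathcal L$ be $[-iR,iR]$ with $[-i\eta,i\eta]$ replaced by the right semicircle of radius $\eta$. By Cauchy's theorem, $J_n(\epsilon)$ may be computed along $\mathcal L$.

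In both cases
\[
J_n:=\lim_{\epsilon\to0}J_n(\epsilon)=\frac1{2\pi i}\int_{\mathcal L}\chi\,e^{kz}\,\widehat b_n\,E_n(\widehat\rho)\,dz .
\]
In particular, $K_\epsilon$ stays bounded as $\epsilon\to0$. For $Q=\Pi$, monotone convergence gives $\Pi^\mu_k(m)<\infty$. Hence \eqref{eq:def} converges absolutely for every $Q$, and $K_\epsilon\to Q^\mu_k(m)$. The errors in Steps 2 and 3 are uniform in $\epsilon$, so
\begin{equation}\label{eq:almost}
Q^\mu_k(m)=\pi^{-d}\sum_{\delta_\gamma\le\delta_0}\gamma^{-k}\sum_{n<I}J_n+\text{negligible}.
\end{equation}

\medskip\noindent\emph{Step 5: evaluation of $J_n$.}
We apply Stokes' formula on the simply connected region $\Omega$ bounded by $\mathcal L$ and by the left semicircle of radius $R$. It contains $z_\gamma$, and $U$ has no zero there. Within $\Omega$, the function $\overline\partial\chi$ is supported in $\Omega'$. For an integrand $\chi e^{kz}G$, the area term is therefore at most
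\begin{equation}\label{eq:area}
C\sup_{\Omega'}|G|\int_0^\infty s^Ne^{-ks}\,ds\le C\,k^{-N-1}\sup_{\Omega'}|G| .
\end{equation}
This bound does not involve $\eta$, $\varphi$ or $\delta_\gamma$.

Suppose $n\le d$. Then $G=\widehat b_nE_n(\widehat\rho)=(d-n)!\,h_n\,(z-z_\gamma)^{n-d-1}$, which is $O(\sigma^{-(d+1)})$ on $\Omega'$ by \eqref{eq:U}. Up to a negligible term, $J_n$ is thus the residue of $e^{kz}G$ at $z_\gamma$, namely
\begin{equation}\label{eq:pole}
\frac{d^{\,d-n}}{dz^{d-n}}\big(e^{kz}h_n\big)(z_\gamma)
=e^{kz_\gamma}\sum_{r=0}^{d-n}\binom{d-n}r\,k^{d-n-r}\,h_n^{(r)}(z_\gamma).
\end{equation}

Suppose $n>d$, and put $p=n-d-1$. The path $\mathcal L$ does not meet the slit $z_\gamma+(-\infty,0]$. So on $\mathcal L$ we have $\log\widehat\rho=\log(z-z_\gamma)+\log U$, for a suitable holomorphic branch of $\log U$ on $\Omega$. At $z=iR$ this branch has imaginary part at most $2\pi$ in absolute value, and $|U'/U|\le C$ on $\Omega'$. Hence $|\log U|\le C+|\log\sigma|$ on $\Omega'$. Apply Stokes' formula on the slit region to
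\[
G=-\frac{(z_\gamma-z)^p}{p!}\,h_n(z)\,\big(\log(z-z_\gamma)+\log U(z)\big).
\]
The area term is negligible by \eqref{eq:area}. The jump of the logarithm across the slit contributes
\[
e^{kz_\gamma}\int_0^\infty e^{-ks}\,\frac{s^p}{p!}\,(\chi h_n)(z_\gamma-s)\,ds .
\]
Here $|e^{kz_\gamma}|\le1$, the derivatives of $\chi h_n$ are uniformly bounded, and $\chi=1$ near $z_\gamma$. If $n\ge N$, the integral is $O(k^{d-n})$ and so is negligible. If $n<N$, expand $(\chi h_n)(z_\gamma-s)$ in $s$ with remainder $O(s^{N-n})$. Since $(-1)^r\frac{(p+r)!}{p!\,r!}=\binom{d-n}r$, we obtain
\begin{equation}\label{eq:log}
e^{kz_\gamma}\sum_{r<N-n}\binom{d-n}r\,k^{d-n-r}\,h_n^{(r)}(z_\gamma)+O(k^{d-N}).
\end{equation}
Inserting \eqref{eq:pole} and \eqref{eq:log} in \eqref{eq:almost}, and collecting the terms with $n+r=j$, gives \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $M=\mathbb P^d$, $d\ge2$, with the Fubini--Study metric. Then $X=S^{2d+1}$ and $\Pi(x,x')=d!\,\pi^{-d}(1-\langle x,x'\rangle)^{-(d+1)}$. Take $t\bullet x=(tx_0,t^2x_1,x_2,\dots,x_d)$ and $|x_0|^2=|x_1|^2=s$. Then $\sigma=5s$, $\Gamma=\{\pm1\}$, $\delta_{-1}\ge2/\sqrt5$, and
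\[
\sum_{k\ge0}\Pi^\mu_k(m)\,t^k=\frac{d!}{\pi^d}\,\big(s\,(1-t)(2+t)\big)^{-(d+1)}\qquad(|t|<1).
\]
Thus $\Pi_k^\mu(m)=\sigma^{-(d+1)}\big(P_1(k)+(-2)^{-k}P_2(k)\big)$, for polynomials $P_1,P_2$ of degree $d$ that do not depend on $s$. For $\delta_0<2/\sqrt5$, uniqueness of asymptotic expansions shows that the remainder in \eqref{eq:main} is exactly $\sigma^{-(d+1)}(-2)^{-k}P_2(k)$. Letting $s\to0$, we see that the exponent $d+1$ is optimal.
\end{rem}

\section{Proof of Corollary \ref{cor:coeff}}

\begin{proof}
If $t\in T_m$ and $s\in H_{\ell,k}$, then $s(x)=t^ks(x)$. Hence $Q^\mu_k(m)=0$ unless $|T_m|$ divides $k$. For fixed $m$, the terms of \eqref{eq:main} with $\gamma\notin T_m$ decay exponentially, by statement 2. When $|T_m|$ divides $k$, the other $|T_m|$ terms coincide, by statement 1. As $N$ is arbitrary, the expansion follows.

The formulas for $S_0^\mu[Q]$ and $S_1^\mu[Q]$ follow from \eqref{eq:closed} and $\rho_m(\tau)/\tau=\Phi-v\tau/2+O(\tau^2)$. For $j>d$, only the indices $n>d$ contribute to \eqref{eq:closed}, and for these the exponent $n-d-1$ is nonnegative. This gives the remaining assertions.
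\end{proof}

\section{Proof of Corollary \ref{cor:bessel}}

\begin{proof}
Put $W=1+(k\varphi)^{-1}$. Since $\varphi^{-1}=v/\Phi+\Phi$, we have $\mathcal Y_d\big(v/(k\Phi)\big)\asymp W^d$. So the proposed main term has size $k^d\Phi^{-(d+1)}W^d$.

Apply Theorem \ref{thm:main} with $Q=\Pi$ and $N=d+1$. As $\Phi\le C\sigma$, the remainder is $O(k^{-1}\Phi^{-(d+1)})$. For $\gamma\ne1$ and $j\le d$, statement 3 and $\Lambda_\gamma\ge\varphi$ give $k^{-j}|S_{\gamma,j}|\le C\Phi^{-(d+1)}W^d$. Together with statement 2, this accounts for the exponential error terms.

For $\gamma=1$ we have $U(0)=\Phi$, $U'(0)=-v/2$ and $U^{(r)}(0)=O(\sigma)$. By \eqref{eq:Sgamma}, $S^\mu_j[\Pi]$ is a linear combination of terms
\[
\Phi^{n-d-1}\,(D^{r_0}a_n)\prod_{l=1}^p\frac{U^{(r_l)}(0)}{\Phi}=O\big(\Phi^{-(d+1)}\varphi^{-p}\big),
\]
where $r_1,\dots,r_p\ge1$ and $n+r_0+\dots+r_p=j$. If $p<j\le d$, then $k^{-j}$ times such a term is $O(k^{-1}\Phi^{-(d+1)}W^d)$. If $p=j$, then $n=r_0=0$ and every $r_l=1$. With its coefficient, this term is
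\[
\binom dj\,\frac{(d+j)!}{d!}\,\Phi^{-(d+1)}\left(\frac v{2\Phi}\right)^j .
\]
Multiplying by $k^{-j}$ and summing over $j\le d$ yields $\Phi^{-(d+1)}\mathcal Y_d\big(v/(k\Phi)\big)$.
\end{proof}

\section{Proof of Theorem \ref{thm:rest}}

\begin{proof}
We have $\rho_m(0)=0$ and $\rho_m'(\tau)=\Phi(m_\tau)$, and $\rho_m$ is concave because $D\Phi\le0$.

In case 1, $\rho_m(\tau)\ge0$ for $\tau\le0$. So \eqref{eq:transport} gives $|Q_{\ell,k}(m)|\le e^{k\tau}\max_M|Q_{\ell,k}|$ for all $\tau\le0$. Letting $\tau\to-\infty$, we get $Q_{\ell,k}(m)=0$ for every $\ell$.

In case 2, $\rho_m$ is positive for small negative $\tau$, and tends to $-\infty$ as $\tau\to-\infty$. By concavity it has a unique negative zero $\tau_*$, and $\Phi(m_{\tau_*})=\rho_m'(\tau_*)>0$. Now sum \eqref{eq:transport} over $\ell$, with $\tau=\tau_*$.

In case 3, $m$ is not a fixed point, so $v=\|\xi_M(m)\|^2>0$ and the stabilizer $G$ of $m\in M$ is finite. It acts on the fiber by a character $\kappa$, that is, $t\bullet x=\kappa(t)\,x$, and $\ker\kappa=T_m$. If $|T_m|$ does not divide $k$, then $\Pi_k^\mu(m)=0$ as in the proof of Corollary \ref{cor:coeff}.

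If $|T_m|$ divides $k$, the character $t\mapsto t^k$ of $G$ is trivial on $\ker\kappa$. It therefore equals $\kappa^\ell$ for all $\ell$ in some residue class modulo $|G|$. For these $\ell$, the function $t\mapsto t^{-k}\Pi_\ell(t\bullet x,x)$ is $G$-invariant, and so
\[
\Pi_{\ell,k}(m)=\frac{|G|}{2\pi}\int_{|y|\le\pi/|G|}e^{iky}\,\Pi_\ell(e^{-iy}\bullet x,x)\,dy .
\]
On this interval, $|\lambda(e^{-iy}\bullet x,x)|\le1-cy^2$ by \eqref{eq:lambda}, where $c$ may now depend on $m$. Near $y=0$, Lemma \ref{lem:taylor} gives $\lambda(e^{-iy}\bullet x,x)=\exp\big(-vy^2/2+O(y^3)\big)$. Insert \eqref{eq:charles} with $I=1$ and rescale $y$ by $\sqrt\ell$. By dominated convergence,
\[
\Pi_{\ell,k}(m)=\frac{|G|}{\sqrt{2\pi v\ell}}\left(\frac\ell\pi\right)^d\big(1+o(1)\big)
\]
as $\ell\to\infty$ in the residue class. Hence $\sum_\ell\Pi_{\ell,k}(m)=+\infty$.
\end{proof}

\end{document}
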